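\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amsfonts,a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\newcommand{\Id}{\mathrm{Id}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RP}{\mathbb{RP}}

\title{A short proof of the conjugacy theorem for Finsler metrics\\
of constant positive flag curvature on~$S^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Bryant, Foulon, Ivanov, Matveev and Ziller proved that the geodesic flow of a Finsler metric of flag curvature~$1$ on~$S^2$ is determined, up to smooth conjugacy, by the least length of a closed geodesic. We derive this in about a page from Cartan's structure equations and the classical linearization of torus actions that the original proof also quotes. There is no division into rational and irrational cases.

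We then construct the linearizing map directly, so that the theorem does not depend on any classification of group actions or of Seifert fibrations.
\end{abstract}

\section{Introduction}

Constant curvature~$1$ determines a Riemannian metric on~$S^2$ up to isometry, and Bryant~\cite{Bryant} proved that the same is true among reversible Finsler metrics. Without reversibility, even the geodesic flow can vary. For $0\le s<1$, translate the unit circles of the round sphere by $s$ times a rotation field of period~$2\pi$. This gives Katok's metric~$F_s$~\cite{Katok}. It has flag curvature~$1$, see~\cite{BRS}, and its shortest closed geodesic has length $2\pi/(1+s)$, see~\cite{Ziller}.

Bryant, Foulon, Ivanov, Matveev and Ziller discovered that this length is the only invariant of the flow. We give a new proof of their result.

\begin{theorem}[{\cite[Theorem 1]{BFIMZ}}]\label{main}
Two Finsler metrics of constant flag curvature~$1$ on~$S^2$ have conjugate geodesic flows exactly when their shortest closed geodesics have the same length.
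\end{theorem}

Throughout, a conjugacy is a smooth diffeomorphism that intertwines two flows and preserves time. Geodesic flows act on unit tangent bundles. Our models are the \textit{linear flows}
$$
\rho^{a,b}_t(z,w)=(e^{iat}z,\,e^{ibt}w)
$$
on the unit sphere $S^3\subset\C^2$ and on its quotient $\RP^3=S^3/\{\pm\Id\}$. Theorem~\ref{main} follows at once from this normal form, which is also obtained in~\cite[Section 3]{BFIMZ}.

\begin{theorem}\label{model}
A Finsler metric of constant flag curvature~$1$ on~$S^2$ has a shortest closed geodesic. Its length $L$ lies in $(\pi,2\pi]$, and the geodesic flow is conjugate to $\rho^{a,b}$ on~$\RP^3$, where $b=\pi/L$ and $a=1-b$.
\end{theorem}

Since $s\mapsto 2\pi/(1+s)$ maps $[0,1)$ bijectively onto $(\pi,2\pi]$, we recover:

\begin{corollary}
For each such metric there is exactly one $s\in[0,1)$ for which its geodesic flow is conjugate to that of~$F_s$.
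\end{corollary}

The proof in~\cite{BFIMZ}, the only earlier one we know, spends most of its effort on finding the two frequencies. It linearizes the isometry $\psi$ of~$S^2$ that sends a point to its first conjugate point. It then treats separately the case $\psi^2=\Id$ and the cases of irrational and rational rotation angle. The rational case uses Seifert fibrations, an intersection theorem for closed geodesics, winding numbers, and minimal displacement for powers of~$\psi$. Finally, the flow is linearized by quoting Raymond~\cite{Raymond} and Neumann~\cite{Neumann}. (For periodic flows see also~\cite[Theorem 1.5]{CGM}, which needs all the minimal periods as input.)

We reverse the order. The geodesic flow multiplies a complex $1$-form $\eta$ by~$e^{it}$. It is therefore isometric, and can be linearized before anything is known about its closed orbits. Comparing $\eta$ with $bw\,dz-az\,dw$ then gives $a+b=1$, because $S^3$ is simply connected. This comparison replaces the whole case analysis.

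The transformation law of~$\eta$ and the invariance of $|\eta|^2$ are taken from~\cite{Bryant}. The forms $bw\,dz-az\,dw$ are the models of Geiges and Gonzalo for taut contact circles on~$S^3$~\cite{GG1,GG2}, where $a+b=1$ is imposed by rescaling. The decomposition~\eqref{eq:split} below also occurs in~\cite{GG2}, and contact circles are related to Finsler surfaces in~\cite{SSP}. Our computation of $a+b$ is an elementary version of a familiar fact from Sasakian geometry: the weight of a holomorphic volume form on~$\C^n$ is the sum of the weights of the coordinates, cf.~\cite{MSY}.

Sections~\ref{sec:eta} and~\ref{sec:proof} contain the complete proof, with the results of Raymond and Neumann quoted as in~\cite{BFIMZ}. Section~\ref{sec:direct} replaces this quotation by a direct argument, and can be skipped by a reader who accepts those results.

\section{The form $\eta$ and linear flows}\label{sec:eta}

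Let $F$ be a Finsler metric on the oriented sphere~$S^2$. Denote by $U\simeq\RP^3$ its unit tangent bundle, by $\varphi_t$ its geodesic flow, and by $X$ the generator of~$\varphi_t$. Cartan's coframe $(\omega_1,\omega_2,\omega_3)$ on~$U$ satisfies $\omega_1(X)=1$, $\omega_2(X)=\omega_3(X)=0$ and
$$
d\omega_1=-\omega_2\wedge\omega_3,\qquad
d\omega_2=-\omega_3\wedge(\omega_1-I\omega_2),\qquad
d\omega_3=-(K\omega_1-J\omega_3)\wedge\omega_2,
$$
where $I,J$ are functions on~$U$ and $K$ is the flag curvature, see~\cite[Section 2]{Bryant}.

From now on $K=1$. Contracting with~$X$ gives $\mathcal L_X\omega_1=0$, $\mathcal L_X\omega_2=\omega_3$ and $\mathcal L_X\omega_3=-\omega_2$. Hence the complex-valued form $\eta=\omega_3+i\omega_2$ satisfies
\begin{equation}\label{eq:eta}
\ker\eta=\R X,\qquad \varphi_t^*\eta=e^{it}\eta ,
\end{equation}
and $\varphi_t$ preserves the Riemannian metric $\omega_1^2+|\eta|^2$ on~$U$.

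\begin{proposition}\label{linear}
The flow $\varphi_t$ is conjugate to $\rho^{a,b}$ on~$\RP^3$ for some $a,b\in\R$.
\end{proposition}

\begin{proof}
The isometry group of~$U$ is a compact Lie group, so the closure of $\{\varphi_t\}$ in it is a torus. A torus acting effectively on a connected manifold has a free orbit. As $U$ is not a $3$-torus, our torus has dimension $1$ or~$2$. By~\cite{Raymond} and~\cite{Neumann} respectively, every smooth effective action of such a torus on~$\RP^3$ is smoothly conjugate to an action by elements of $\mathrm{SO}(4)/\{\pm\Id\}$. A one-parameter subgroup of this group has the form $\rho^{a,b}$ in a suitable orthonormal basis.
\end{proof}

The next proposition is the main step.

\begin{proposition}\label{sum}
Let $a,b>0$, and let $X$ be the generator of $\rho_t=\rho_t^{a,b}$ on~$S^3$. Suppose that a complex-valued $1$-form $\eta$ on~$S^3$ satisfies $\ker\eta=\R X$ and $\rho_t^*\eta=e^{it}\eta$. Then $a+b=1$.
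\end{proposition}

\begin{proof}
The form $\eta_0=bw\,dz-az\,dw$ satisfies $\rho_t^*\eta_0=e^{i(a+b)t}\eta_0$. At $(z,w)\in S^3$, its kernel in~$\C^2$ is the real span of $X=i(az,bw)$ and $(az,bw)$. The second vector is transverse to~$S^3$, since $a|z|^2+b|w|^2>0$. Thus $\eta_0$, like~$\eta$, induces a real-linear isomorphism $TS^3/\R X\to\C$ at every point. It follows that
\begin{equation}\label{eq:split}
\eta=f\,\eta_0+h\,\overline{\eta_0}
\end{equation}
for unique smooth functions $f,h\colon S^3\to\C$, and that the determinant $|f|^2-|h|^2$ is nowhere zero. Its sign is constant, so one of $f,h$ has no zeros. Pulling back~\eqref{eq:split} by~$\rho_t$ gives
$$
f\circ\rho_t=e^{i(1-a-b)t}f,\qquad h\circ\rho_t=e^{i(1+a+b)t}h .
$$
A function without zeros on the simply connected space~$S^3$ has a continuous real-valued argument. This argument is bounded, so it cannot change at a constant nonzero rate along an orbit. Since $1+a+b\ne0$, the function without zeros must be~$f$, and $1-a-b=0$.
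\end{proof}

\section{The proof of Theorems~\ref{main} and~\ref{model}}\label{sec:proof}

By Proposition~\ref{linear}, we may identify the geodesic flow with $\rho^{a,b}$ on~$\RP^3$. It has no stationary points, so $ab\neq0$. After replacing coordinates by their complex conjugates and exchanging them if necessary, we have $0<a\le b$. By~\eqref{eq:eta}, Proposition~\ref{sum} applies to the lift of~$\eta$ to~$S^3$. Hence $a+b=1$, and $\frac12\le b<1$.

If $\rho_t^{a,b}(z,w)=\pm(z,w)$ with $t>0$, then $at$ or $bt$ lies in~$\pi\Z$, and so $t\ge\pi/b$. The orbit $\{z=0\}$ in~$\RP^3$ closes at time~$\pi/b$. Thus a shortest closed geodesic exists, and its length is $L=\pi/b\in(\pi,2\pi]$. This proves Theorem~\ref{model}.

Two metrics with the same~$L$ therefore have geodesic flows conjugate to the same linear flow. Conversely, a conjugacy preserves the periods of closed orbits, and hence preserves~$L$. This proves Theorem~\ref{main}.\qed

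\medskip

The same comparison gives the version for~$\RP^2$ proved in~\cite{BFIMZ}. The metric $\omega_1^2+|\eta|^2$ descends to the unit tangent bundle of~$\RP^2$, a lens space $S^3/\Z_4$, on which torus actions are again orthogonal by~\cite{Raymond,Neumann}. As above, the lifted flow on~$S^3$ is $\rho^{a,b}$ with $0<a\le b$ and $a+b=1$. A generator $\tau$ of~$\Z_4$ is orthogonal, commutes with this flow and acts freely, so we may take it to be diagonal with entries in $\{i,-i\}$. It covers an orientation-reversing isometry of~$S^2$, whence $\tau^*\eta=-\eta$. If the two entries were different, we would have $\tau^*\eta_0=\eta_0$ and so $f\circ\tau=-f$. The bounded argument of~$f$ would then change by a nonzero constant under~$\tau$, which is impossible. Thus $\tau=\pm i\,\Id$, and the flow is determined by its least period~$\pi/(2b)$.

\section{A direct proof of Proposition~\ref{linear}}\label{sec:direct}

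We now build the conjugacy from the uniformization theorem for surfaces. We find an unknotted closed orbit, span it by a disc transverse to the flow, and uniformize the disc. Obtaining a cross-section from a closed $1$-form is a classical idea, see~\cite{Schwartzman}. For sections of Seifert fibrations see~\cite{AG}, and for the general theory of Riemannian flows on $3$-manifolds see~\cite{Carriere}. No results from these papers are needed.

We use two standard facts about unit speed geodesics~$\gamma$, see~\cite[Propositions 2 and 3]{Bryant}. First, there is a diffeomorphism $\psi$ of~$S^2$ with $\gamma(t+\pi)=\psi(\gamma(t))$ for all $\gamma$ and~$t$. Second, $\gamma(t)\ne\gamma(0)$ for $0<t\le\pi$. (The first holds because $\varphi_\pi$ preserves the equations $\omega_1=\omega_2=0$ of the fibers of~$U$. The second holds because geodesic polar coordinates with $0\le t\le\pi$ define a covering $S^2\to S^2$.) The following lemma adapts the displacement argument for $\psi^{-1}$ in~\cite{BFIMZ}.

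\begin{lemma}\label{simple}
The metric $F$ has a simple closed geodesic.
\end{lemma}

\begin{proof}
A geodesic segment from $\psi(y)$ to~$y$, extended backwards by~$\pi$, is a geodesic loop at~$y$. So geodesic loops exist, and all are longer than~$\pi$. By compactness there is a shortest one, $\gamma\colon[0,\ell]\to S^2$, among all base points.

Suppose that $\dot\gamma(\ell)\ne\dot\gamma(0)$, and let $y=\gamma(\varepsilon)$ with $0<\varepsilon<\ell-\pi$. The arc $\gamma|_{[\pi+\varepsilon,\ell]}$ followed by $\gamma|_{[0,\varepsilon]}$ runs from $\psi(y)$ to~$y$, has length $\ell-\pi$, and has a corner. A minimizing geodesic from $\psi(y)$ to~$y$ is therefore shorter, and extends to a loop shorter than~$\gamma$, a contradiction. So $\gamma$ is a closed geodesic. It is simple, since a self-intersection would cut off a shorter loop.
\end{proof}

Let $M\to U$ be the universal covering and $\iota$ its deck involution. We lift $X,\varphi_t,\omega_1,\eta$ to~$M$. Let $C\subset M$ be the preimage of the closed orbit from Lemma~\ref{simple}. By the Schoenflies theorem, a diffeomorphism of~$S^2$ takes the geodesic to the equator. It identifies~$U$, viewed as the bundle of oriented directions, with $\mathrm{SO}(3)$, and it identifies $C$ with a great circle in $M\simeq S^3$. Thus $C$ is a single orbit, and $\pi_1(M\setminus C)\simeq\Z$ is generated by a meridian of~$C$.

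Let $G$ be the closure of the group generated by $\iota$ and the $\varphi_t$ in the isometry group of~$M$. It is a compact abelian Lie group, it preserves~$X$, and $C$ is one of its orbits. By~\eqref{eq:eta} and continuity, $g^*\eta=c(g)\eta$ for a character $c\colon G\to S^1$. Every surface transverse to~$X$ becomes a Riemann surface if we declare $\eta$ to be of type $(1,0)$. Elements of~$G$, and maps obtained by sliding along the flow, multiply $\eta$ by a function. They are therefore holomorphic maps between such surfaces.

\medskip\noindent
\textit{Step 1: Coordinates near $C$.}
Fix $p\in C$, let $H$ be its stabilizer, and choose a character $B\colon G\to S^1$ with kernel~$H$. By the slice theorem, $C$ has a tubular neighborhood $N=G\times_H D$, where $D$ is a small geodesic disc normal to~$C$ at~$p$. Since $D$ is relatively compact in a larger transverse disc, there is a biholomorphism $z$ from $D$ onto the unit disc with $z(p)=0$. By the Schwarz lemma, $z\circ g=c(g)z$ for $g\in H$. So the formulas
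$$
z(gx)=c(g)z(x),\qquad w(gx)=B(g)\qquad(g\in G,\ x\in D)
$$
define coordinates that identify $N$ with $\{|z|<1,\ |w|=1\}$. The function $z$ is holomorphic on each disc $\{w=\mathrm{const}\}$. Put $N_0=\{|z|<\frac12\}$.

\medskip\noindent
\textit{Step 2: Extending $\arg z$.}
Choose a closed $1$-form $\alpha$ on $M\setminus C$ with period $2\pi$ on the meridian. On $N\setminus C$ it is cohomologous to $d\arg(zw^k)$ for some $k\in\Z$. Replace $z$ by $zw^k$ and put $A=cB^k$. Then $G$ acts on~$N$ by
$$
g(z,w)=\bigl(A(g)z,\,B(g)w\bigr).
$$
Write $A(\varphi_t)=e^{iat}$ and $B(\varphi_t)=e^{ibt}$. Here $b\ne0$, since $X$ does not vanish on~$C$.

Subtracting the differential of a suitably cut off function, we arrange that $\alpha=d\arg z$ on $N_0\setminus C$. Averaging over~$G$ keeps this property and makes $\alpha$ invariant. Its periods still lie in $2\pi\Z$, so $\alpha=d\arg u$ for a smooth map $u\colon M\setminus C\to S^1$ that equals $z/|z|$ on $N_0\setminus C$. For $g\in G$ the quotient $(u\circ g)/u$ is constant, and evaluating it near~$C$ gives $u\circ g=A(g)u$. In particular, $\alpha(X)=a$.

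We claim that $a\ne0$. Otherwise $X$ lies in the kernel of the $3$-form $\alpha\wedge d\omega_1$, which must then vanish. By Stokes' theorem, the integral of $\alpha\wedge\omega_1$ over the torus $\{|z|=\varepsilon\}$ is zero. But as $\varepsilon\to0$ this integral tends to $\pm2\pi\int_C\omega_1\neq0$. This proves the claim. Replacing $w$ and $B$ by their complex conjugates if necessary, we may assume that $\kappa=b/a$ is positive.

\medskip\noindent
\textit{Step 3: Uniformizing a cross-section.}
Since $a\ne0$, the level set $P=u^{-1}(1)$ is a surface transverse to~$X$. The map
$$
P\times\R\to M\setminus C,\qquad (x,t)\mapsto\varphi_t(x),
$$
is the pullback by~$u$ of the universal covering $t\mapsto e^{iat}$ of~$S^1$. As $u$ induces an isomorphism of fundamental groups, $P$ is connected and simply connected.

Local branches of $z^\kappa/w$ are constant along the flow and holomorphic on the discs $\{w=\mathrm{const}\}$. Hence $\sigma=z^\kappa/w$ maps $P\cap N_0=\{z\in(0,\frac12)\}$ biholomorphically onto a punctured disc. Since $P\setminus N_0$ is compact, adding the point $\sigma=0$ to~$P$ gives a compact simply connected Riemann surface, that is, the Riemann sphere. So there is a unique biholomorphism $Z\colon P\to\C$ with
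$$
Z=\sigma^{-1}+O(\sigma)\qquad\text{as }\sigma\to0 .
$$
If $A(g)=1$, then $g$ preserves~$P$ and $\sigma\circ g=\sigma/B(g)$, so uniqueness gives $Z\circ g=B(g)Z$. Therefore $W(gx)=B(g)Z(x)$, for $g\in G$ and $x\in P$, is a well-defined function on $M\setminus C$. Since $(u,W)(\varphi_t(x))=(e^{iat},e^{ibt}Z(x))$, the map
$$
(u,W)\colon M\setminus C\to S^1\times\C
$$
is a diffeomorphism. It takes the action of each $g\in G$ to that of $\diag(A(g),B(g))$.

\medskip\noindent
\textit{Step 4: Filling in $C$.}
Let $\Pi\colon\C^2\setminus\{0\}\to S^3$ be the projection along the curves $r\mapsto(rz_1,r^\kappa z_2)$, $r>0$. It is a smooth submersion and commutes with diagonal unitary matrices. Each of these curves with $z_1\ne0$ crosses $S^1\times\C$ once, transversally. Thus $\Phi=\Pi\circ(u,W)$ is an equivariant diffeomorphism from $M\setminus C$ onto $S^3\setminus\{z_1=0\}$. Taking $r=|z|$, we find that on $N_0\setminus C$
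\begin{equation}\label{eq:ext}
\Phi=\Pi(z,\,qw),\qquad\text{where } q=|z|^\kappa\,W/w .
\end{equation}
The function $q$ is invariant under the flow and equals $\sigma Z$ on $P\cap N_0$. So it is holomorphic on the punctured disc $\{0<|z|<\frac12,\ w=1\}$ and tends to~$1$ at the puncture. The singularity is removable, and by invariance $q$ extends smoothly to~$N_0$, with $q=1$ on~$C$.

Formula~\eqref{eq:ext} now extends $\Phi$ to a smooth bijection $M\to S^3$, with $\Phi(0,w)=(0,w)$. Along~$C$, the map $(z,w)\mapsto(z,qw)$ is an immersion transverse to the vector $(0,\kappa w)$, which spans $\ker d\Pi$. Hence $\Phi$ is a diffeomorphism. It takes $\varphi_t$ to~$\rho^{a,b}_t$, and it takes $\iota$ to a diagonal involution without fixed points on~$S^3$, that is, to~$-\Id$. So $\Phi$ descends to the required conjugacy $U\to\RP^3$.\qed

\end{document}
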